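\documentclass[a4paper, 12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gen}{\mathsf{L}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\def\a{\alpha}
\def\g{\gamma}
\def\l{\lambda}

\begin{document}

\title{Boundary effect in competition processes\\ on directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finitely many linear birth processes with immigration which kill one another along the arcs of a directed graph. For two components and regularly varying interaction of positive index, Shcherbakov and Volkov proved that one component tends to infinity while the other ends up oscillating between $0$ and $1$. We allow any number of components and interaction functions which tend to infinity arbitrarily slowly. We determine exactly those graphs on which, for all admissible rates, the process almost surely escapes along a face of the orthant spanned by a kernel of the graph. They include all undirected graphs. For interaction comparable with a monotone one, a series test gives the exact width of the boundary layer. Admissible rates include all those with at most exponential interaction, and no faster growth bound would suffice.
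\end{abstract}

\section{The model and results}

Let $D$ be a directed graph on $V=\{1,\dots,N\}$ with at least one arc and no loops. If there is an arc from $j$ to $i$, we write $j\to i$ and say that $j$ \emph{attacks} $i$. We study the continuous time Markov chain $\xi(t)$ on $\Z_+^V$, where $\Z_+=\{0,1,2,\dots\}$, which moves from a state $x$ to
\begin{equation}\label{rates}
\begin{split}
x+e_i&\quad\text{with rate}\quad \l_i+\a_ix_i,\\
x-e_i&\quad\text{with rate}\quad x_iG_i(x),\qquad G_i(x)=\sum_{j:\,j\to i}g_{ij}(x_j).
\end{split}
\end{equation}
Here $e_i$ is the $i$-th unit vector, $\a_i,\l_i>0$, and the interaction functions $g_{ij}:\Z_+\to[0,\infty)$ satisfy
$$
g_{ij}(0)=0,\qquad \lim_{n\to\infty}g_{ij}(n)=\infty .
$$
The choice $g_{ij}(n)=n$ is the Lotka--Volterra interaction. The chain is a competition process in the sense of Reuter~\cite{Reuter} and Iglehart~\cite{Iglehart}. It does not explode, since the births are dominated by those of linear birth processes, and no individual dies twice.

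Shcherbakov and Volkov~\cite[Theorem~1]{SV} treated two components attacking each other, with $g_{12}$ and $g_{21}$ positive away from zero and regularly varying with positive indices. They proved that almost surely one component tends to infinity, and the other has lower limit $0$ and upper limit $1$. They called this the boundary effect. Escape along a strip had been found earlier, for different rates, by Menshikov and Shcherbakov~\cite{MS}. The closest multidimensional result that we know of is due to Popov, Shcherbakov and Volkov~\cite{PSV}, who show that the surviving components do not interact. It concerns the other model of~\cite{SV}, where the total death rate of a component is a linear function of the other components, and it assumes equal birth rates and no immigration. An extinct component can then be deleted from the graph. In the model~\eqref{rates} every component keeps coming back, and whether the competition is ever decided turns out to depend on the graph.

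We first describe the rates that we allow. For real $u\ge0$ put
$$
g^-(u)=\min_{j\to i}\ \inf_{n\ge u}g_{ij}(n),\qquad g^+(u)=\max_{j\to i}\ \max_{n\le u}g_{ij}(n).
$$
The rates are called \emph{admissible} if at least one of the following holds.
\begin{itemize}
\item[(H1)] There is $b\ge2$ such that $g^+(n)\le b^ng^-(n)$ for all large $n$.
\item[(H2)] There is an integer $k\ge1$ such that $\sum_{n\ge1}n^{-1}(1+g^-(n))^{-k}<\infty$.
\end{itemize}
Condition (H1) holds if the $g_{ij}$ grow at most exponentially, however slowly or irregularly. It also holds if they are positive multiples of one non-decreasing function, however fast it grows. Condition (H2) holds if they grow at least as fast as a positive power of $\log n$.

Next we need some notions from graph theory. A set $I\subseteq V$ is \emph{independent} if no arc joins two of its vertices. Let $R(I)$ be the set of vertices which are neither in $I$ nor attacked by a vertex of $I$. A \emph{kernel} is an independent set $K$ with $R(K)=\emptyset$. A \emph{semikernel} of a set $W\subseteq V$ is an independent set $S\subseteq W$ such that every vertex of $W$ which attacks a vertex of $S$ is itself attacked by a vertex of $S$. Up to reversing the arcs these are the usual definitions; semikernels are due to Neumann-Lara~\cite{NL}. Our condition on $D$ is the following.
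\begin{itemize}
\item[(S)] For every independent set $I$, including $I=\emptyset$, the set $R(I)$ is empty or has a non-empty semikernel.
\end{itemize}
It holds if all attacks are mutual, in which case the kernels are the maximal independent sets. It also holds if $D$ has no directed cycle of odd length (see Section~\ref{appendix}).

For a kernel $K$ define the event
$$
B_K=\left\{\frac{\log\xi_i(t)}{t}\to\a_i\ \text{ for } i\in K,\quad
\frac1t\int_0^t\ind{\xi_j(s)>0}\,ds\to0\ \text{ for } j\notin K\right\}.
$$
We write $\P_x$ for the law of the chain started at $x$.

\begin{theorem}\label{T1}
\begin{itemize}
\item[\rm(a)] Let the rates be admissible and let $x$ be any state. Then $\P_x(B_K)>0$ for every kernel $K$. If $D$ satisfies {\rm(S)}, then
$$
\P_x\Big(\bigcup_{K\text{ a kernel}}B_K\Big)=1 .
$$
\item[\rm(b)] Suppose that $D$ does not satisfy {\rm(S)}, and let $g_{ij}(n)=n$ for all arcs. Then there are $\a_i,\l_i>0$ such that, from every initial state, with positive probability the set $\{i:\xi_i(t)\to\infty\}$ contains no kernel.
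\end{itemize}
\end{theorem}

Thus (S) is necessary and sufficient for a kernel to win almost surely under all admissible rates. The next theorem describes the losing components. Call a function \emph{almost monotone} if, for large arguments, its ratio to some non-decreasing function lies between two positive constants. For a kernel $K$ and $j\notin K$ put
$$
\Gamma_j(n)=1+\sum_{i\in K:\,i\to j}g_{ji}(n),\qquad
\kappa_j=\inf\Big\{k\in\Z_+:\ \sum_{n\ge1}\frac1{n\,\Gamma_j(n)^k}<\infty\Big\},
$$
where $\inf\emptyset=\infty$, and let
$$
\Y_K=\Big\{y\in\Z_+^{V\setminus K}:\ \sum_{n\ge1}\frac1n\prod_{j\notin K}\Gamma_j(n)^{-y_j}=\infty\Big\}.
$$

\begin{theorem}\label{T2}
Let all $g_{ij}$ be almost monotone, let $K$ be a kernel, and let $Y(t)=(\xi_j(t))_{j\notin K}$. Then the following hold almost surely on $B_K$.
\begin{itemize}
\item[\rm(a)] The total time spent by $Y$ at $y$ is infinite if and only if $y\in\Y_K$.
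\item[\rm(b)] If $z=0$, or $z-e_j\in\Y_K$ for some $j$, then $Y$ visits $z$ at arbitrarily large times. For any other $z$, the coordinatewise inequality $Y(t)\ge z$ fails for all large $t$.
\item[\rm(c)] For every $j\notin K$ we have $\liminf_{t\to\infty}\xi_j(t)=0$ and $\limsup_{t\to\infty}\xi_j(t)=\kappa_j$.
\end{itemize}
\end{theorem}

For almost monotone functions, the condition
\begin{equation}\label{one}
\sum_{n\ge1}\frac1{n(1+g_{ij}(n))}<\infty\quad\text{for all arcs }j\to i
\end{equation}
implies both (H2) and $\Y_K=\{0\}$. So the two theorems give the following.

\begin{corollary}\label{C1}
Let all $g_{ij}$ be almost monotone. If {\rm(S)} and~\eqref{one} hold, then almost surely $B_K$ occurs for some kernel $K$, eventually $\sum_{j\notin K}\xi_j(t)\le1$, and every $\xi_j$ with $j\notin K$ takes both values $0$ and $1$ at arbitrarily large times. For two components attacking each other with admissible rates, \eqref{one} is also necessary for this conclusion.
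\end{corollary}

A regularly varying function of positive index is asymptotic to a non-decreasing function~\cite[Theorem~1.5.3]{BGT} and satisfies~\eqref{one}. Hence Corollary~\ref{C1} contains~\cite[Theorem~1]{SV}. Beyond~\eqref{one}, every width occurs. If $g_{ij}(n)=\log^\beta(1+n)$ with $\beta>0$, then $\kappa_j=\lfloor1/\beta\rfloor+1$. If $g_{ij}(n)=\log\log(e+n)$, then the losing components are unbounded, although they vanish for a fraction of time tending to one.

Finally, admissibility cannot be dropped, even for two components and monotone interaction, and the exponential bound in (H1) is optimal.

\begin{theorem}\label{T3}
Let $\varphi:\Z_+\to[2,\infty)$ be non-decreasing, with $\limsup_{n\to\infty}\varphi(n)^{1/n}=\infty$. Consider two components attacking each other, with $\a_i=\l_i=1$. There are non-decreasing interaction functions $g_{12},g_{21}\le\varphi$, positive away from zero and tending to infinity, such that, from every initial state, almost surely neither component tends to infinity.
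\end{theorem}

The proof of Theorem~\ref{T1}(a) keeps the two-part plan of~\cite{SV}: find states from which the chain has a good chance of staying near a face for ever, and show that it reaches them. For the first part we compare the losing components with a one-dimensional chain and bound the total harm that they do. The second part is the main difficulty. A large component can be destroyed by an attacker which it does not suppress, that attacker can be destroyed in turn, and this might go on at ever larger scales. Lemma~\ref{Lmain} rules this out by bounding the time during which a set of components stays large in terms of the death rates which that set has to bear. It is proved by induction over the faces of the orthant. Such inductions are familiar from the theory of random walks in an orthant~\cite{FMM}, and the use of average per capita growth rates is standard in stochastic ecology (see e.g.~\cite{HN}).

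\section{Proofs}

We write $\E_x$ for expectation under $\P_x$, $\F_t$ for the history up to time $t$, and $\Gen$ for the generator. Inside time integrals, $G_i$ stands for $G_i(\xi(s))$. Put
$$
\Lambda=\max_i\max(\l_i,\a_i),\qquad c=\tfrac12\min_i\min(\l_i/2,\a_i),\qquad
a_i(n)=\frac{\l_i+\a_in}{n+2}\ge2c .
$$

\subsection{Proof of Theorem~\ref{T1}(a)}

A direct computation gives $\Gen(1+x_i)^{-1}=(1+x_i)^{-1}\big(G_i(x)\ind{x_i>0}-a_i(x_i)\big)$. Therefore
$$
Z_i(t)=\frac1{1+\xi_i(t)}\exp\int_0^t\big(a_i(\xi_i(s))-G_i\big)\,ds
$$
is a positive supermartingale. By the maximal inequality, with $\P_x$-probability at least $3/4$,
\begin{equation}\label{growth}
1+\xi_i(t)\ge\frac{1+x_i}{4N}\exp\int_0^t\big(a_i(\xi_i(s))-G_i\big)\,ds
\quad\text{for all }t\ge0,\ i\in V .
\end{equation}
The process $e^{-\a_it}(\l_i+\a_i\xi_i(t))$ is also a positive supermartingale, so
\begin{equation}\label{upper}
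\limsup_{t\to\infty}t^{-1}\log(1+\xi_i(t))\le\a_i\quad\text{a.s.}
\end{equation}
The next lemma will control a component whose attacker grows exponentially.

\begin{lemma}\label{Leta}
Let the rates be admissible and put $\g(t)=g^-(e^{ct})$. Let $\eta$ be a chain on $\Z_+$ which at time $t$ jumps from $n$ to $n+1$ with rate $\Lambda(1+n)$, and to $n-1$ with rate $n\g(t)$. Then, for any initial value,
$$
\frac1t\int_0^t\big(\ind{\eta(s)>0}+g^+(\eta(s))\big)\,ds\to0\quad\text{a.s.}
$$
\end{lemma}

\begin{proof}
The function $\g$ is non-decreasing and tends to infinity. Put $\eps(t)=\max(1,2\Lambda)/\g(t)$ and choose $t_0$ with $\eps(t_0)\le1/2$. Let $\zeta^\eps$ be the birth-and-death chain with birth rate $\eps n$ and death rate $n$. Given $s\ge t_0$ and $\eps\ge\eps(s)$, run $\eta$ from time $s$ in the clock $du=\g(t)\,dt$. Until it hits zero, it is dominated by $\zeta^\eps$. In particular, $\eta$ keeps returning to zero.

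Let $t_1<t_2<\dots$ be the times after $t_0$ at which $\eta$ jumps from $0$ to $1$. They occur with rate at most $\Lambda$, so almost surely there are $O(t)$ of them before time $t$. By the gambler's ruin formula, the excursion starting at $t_l$ exceeds an integer level $k$ with conditional probability at most $\eps(t_l)^k$. Hence, if $k(t)$ is an integer-valued function with $\int_{t_0}^\infty\eps(t)^{k(t)}dt<\infty$, then only finitely many excursions exceed their level $k(t_l)$.

Taking $k(t)=\lfloor e^{ct}\rfloor$ shows that eventually $\eta(t)\le e^{ct}$, and so $g^-(\eta(t))\le\g(t)$. Under (H2) we may take $k(t)=k$, so that eventually $\eta(t)\le k$. Under either hypothesis there are therefore constants $b\ge2$ and $C$ such that, for all large $t$,
$$
\ind{\eta(t)>0}+g^+(\eta(t))\le C\big[\ind{\eta(t)=1}+\g(t)\,b^{\eta(t)}\ind{\eta(t)\ge2}\big].
$$
Let $X_l$ be the integral of the square bracket over the $l$-th excursion. Fix $\eps<1/b$. Once $\eps(t_l)\le\eps$, the variable $X_l$ is, conditionally on the past at $t_l$, stochastically dominated by
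$$
X^\eps=\int_0^\infty\big(\eps\ind{\zeta^\eps(u)=1}+b^{\zeta^\eps(u)}\ind{\zeta^\eps(u)\ge2}\big)\,du,\qquad\zeta^\eps(0)=1 .
$$
The mean time $m_n$ spent by $\zeta^\eps$ at $n$ satisfies $m_1=1$ and $(n+1)m_{n+1}=\eps nm_n$, as one sees by counting crossings. Thus $\E X^\eps=\eps+\sum_{n\ge2}b^n\eps^{n-1}/n$. By the strong law of large numbers, $\limsup_l(X_1+\dots+X_l)/l\le\E X^\eps$ a.s. Since $\E X^\eps\to0$ as $\eps\to0$, the lemma follows.
\end{proof}

For $J\subseteq V$ let $\theta_J=\inf\{t\ge0:\xi_i(t)<e^{ct}\text{ for some }i\in J\}$. In particular, $\theta_\emptyset=\infty$.

\begin{lemma}\label{Ltrap}
Let the rates be admissible, let $I$ be independent, and let $S$ be a non-empty semikernel of $R(I)$. For every $m\in\Z_+$ there is an integer $L_0\ge m$ such that
$$
\P_x(\theta_S\ge\theta_I)\ge1/2
$$
whenever $x_i\ge L_0$ for $i\in S$ and $x_j\le m$ for $j\notin I\cup S$. If $I=\emptyset$ and $S$ is a kernel, then $\P_x(B_S)\ge1/2$ for these $x$.
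\end{lemma}

\begin{proof}
Let $P$ be the set of vertices outside $I\cup S$ which are attacked by $I\cup S$. Every attacker of $S$ lies in $P$. Indeed, it is not in $I\cup S$, because $S$ is an independent subset of $R(I)$. If it lies in $R(I)$ it is attacked by $S$, and otherwise it is attacked by $I$.

Before the time $\theta=\theta_I\wedge\theta_S$ we have $G_j\ge\g(t)$ for $j\in P$. The usual monotone coupling of birth-and-death chains provides copies $\eta_j$ of the chain of Lemma~\ref{Leta}, started at $m$, such that $\xi_j\le\eta_j$ for $j\in P$ up to time $\theta$. Thus $G_i\le\sum_{j\in P}g^+(\eta_j)$ for $i\in S$ before $\theta$. By Lemma~\ref{Leta} and a union bound there is $C=C(m)$ such that, with probability at least $3/4$,
$$
\sum_{j\in P}\int_0^tg^+(\eta_j(s))\,ds\le C+ct\quad\text{for all }t\ge0 .
$$
With probability at least $1/2$ this and~\eqref{growth} both hold. On that event, if $L_0\ge12Ne^C$, then $1+\xi_i(t)\ge3e^{ct}$ for all $i\in S$ and all finite $t\le\theta$. But if $\theta_S<\infty$, then $\xi_i(\theta_S)\le e^{c\theta_S}$ for some $i\in S$. So $\theta_S\ge\theta_I$ on that event.

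Now let $I=\emptyset$ and let $S$ be a kernel. Then $P=V\setminus S$, and $\theta=\infty$ on the same event. By Lemma~\ref{Leta}, the components outside $S$ are positive for a vanishing fraction of time, and $\int_0^tG_i\,ds=o(t)$ for $i\in S$. Also $a_i(\xi_i(t))\to\a_i$ for $i\in S$. Hence \eqref{growth} and~\eqref{upper} show that $B_S$ occurs.
\end{proof}

A kernel $K$ is a semikernel of $V=R(\emptyset)$. From any state, finitely many births in $K$ lead to a state covered by Lemma~\ref{Ltrap}. Since $B_K$ is invariant under time shifts, $\P_x(B_K)>0$ for all $x$.

To prove the second assertion of Theorem~\ref{T1}(a), define
$$
h(x)=\P_x\Big(\bigcup_KB_K\Big),\qquad\tau=\inf\{t\ge0:h(\xi(t))\ge1/2\}.
$$
Let $H(n)=1+\frac12+\dots+\frac1n$, with $H(0)=0$. For $I\subseteq V$ and $L\ge1$ put
\begin{gather*}
A_I(t)=\sum_{i\in I}\int_0^tG_i\,ds,\qquad U_I(x)=\sum_{j\notin I}H(x_j),\\
\sigma(I,L)=\tau\wedge\inf\{t\ge0:\xi_i(t)<L\text{ for some }i\in I\}.
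\end{gather*}

\begin{lemma}\label{Lmain}
Let the rates be admissible and let $D$ satisfy {\rm(S)}. For every $I\subseteq V$ and $\delta>0$ there are an integer $L\ge1$ and a constant $C$ such that
\begin{equation}\label{main}
\E_xT\le\delta\big(\E_xA_I(T)+U_I(x)\big)+C
\end{equation}
for all states $x$ and all bounded stopping times $T\le\sigma(I,L)$.
\end{lemma}

We prove this in Section~\ref{SecMain}. Applying it with $I=\emptyset$ and $T=\tau\wedge t$, and letting $t\to\infty$, we see that $\tau<\infty$ a.s. The strong Markov property then gives $h(x)=\E_xh(\xi(\tau))\ge1/2$ for all $x$. By L\'evy's zero-one law, $h(\xi(t))$ converges a.s.\ to the indicator of $\bigcup_KB_K$. This indicator must equal $1$, which proves Theorem~\ref{T1}(a).

\subsection{Proof of Lemma~\ref{Lmain}}\label{SecMain}

Let $H_i^+(t)$ be the sum of the upward jumps of $H(\xi_i)$ during $[0,t]$. Its compensator has density $(\l_i+\a_i\xi_i)/(1+\xi_i)\le\Lambda$. The sum of the sizes of the downward jumps is at most $H(x_i)+H_i^+(t)$, and its compensator has density $G_i\ind{\xi_i>0}$. So for every bounded stopping time $T$,
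\begin{equation}\label{budget}
\E_xH_i^+(T)\le\Lambda\E_xT,\qquad
\E_x\int_0^TG_i\ind{\xi_i(s)>0}\,ds\le H(x_i)+\Lambda\E_xT .
\end{equation}
In particular,
\begin{equation}\label{Ugrowth}
\E_xU_I(\xi(T))\le U_I(x)+N\Lambda\E_xT .
\end{equation}
By the strong Markov property, inequalities such as~\eqref{main}--\eqref{Ugrowth} also apply to an interval between two bounded stopping times, conditionally on the past at its left end, provided that the relevant constraints hold on the interval. We use this repeatedly.

If $I$ is not independent, then $A_I(T)\ge g^-(L)T$, and~\eqref{main} holds as soon as $g^-(L)\ge1/\delta$. This covers $I=V$. We continue by downward induction on $|I|$. Fix an independent set $I$, assume the lemma for all sets $I\cup\{w\}$ with $w\notin I$, and write $A=A_I$, $U=U_I$.

\medskip
\noindent\emph{Step 1: one more large component.} We claim that for every $\delta>0$ there are $L_1(\delta)$ and $C_1(\delta)$ such that
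\begin{equation}\label{step1}
\E_xT\le\delta\big(\E_xA(T)+U(x)\big)+C_1(\delta)
\end{equation}
for all $x$, all $w\notin I$ and all bounded $T\le\sigma(I\cup\{w\},L_1(\delta))$.

Use the induction hypothesis with $\delta'=\min(\delta/2,1/(2\Lambda))$. Since $\xi_w>0$ before $T$, inequality~\eqref{budget} gives
$$
\E_xA_{I\cup\{w\}}(T)+U_{I\cup\{w\}}(x)\le\E_xA(T)+U(x)+\Lambda\E_xT .
$$
The resulting term $\delta'\Lambda\E_xT$ is absorbed by the left-hand side of~\eqref{main}, and~\eqref{step1} follows.

\medskip
\noindent\emph{Step 2: the other components return to a bounded set.} We claim that for every $\delta>0$ there are $L_2$ and $M$ such that
\begin{equation}\label{step2}
\E_xT\le\delta\big(\E_xA(T)+U(x)\big)
\end{equation}
for all $x$ and all bounded $T\le\sigma(I,L_2)\wedge\inf\{t:U(\xi(t))\le M\}$.

Choose $\delta'>0$ with $16N\delta'\le\delta$ and $16N^2\Lambda\delta'\le1$, and put
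$$
L_2=L_1(\delta'),\qquad M=\max\big(C_1(\delta')/\delta',\,2NH(L_2)\big).
$$
We may assume that $U(x)>M$, since otherwise $T=0$. List the vertices outside $I$ as $w_1,w_2,\dots$. A \emph{round} consists of waiting until $\xi_{w_1}<L_2$, then until $\xi_{w_2}<L_2$, and so on through the list. Let $\rho_0=0$, and let $\rho_k$ be the minimum of $T$ and the end of the $k$-th consecutive round. A round which starts before $T$ starts with some $\xi_{w_l}>L_2$, so it cannot be completed without a jump. Since there is no explosion, $\rho_k\uparrow T$.

Apply~\eqref{step1} to each of the at most $N$ stages of the first round, and bound $U$ at the start of each stage by~\eqref{Ugrowth}. This gives
$$
\E_x\rho_1\le\delta'\E_xA(\rho_1)+N\delta'\big(U(x)+N\Lambda\E_x\rho_1\big)+NC_1(\delta').
$$
Since $C_1(\delta')\le\delta'U(x)$ and $N^2\Lambda\delta'\le1/2$, we get
\begin{equation}\label{round1}
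\E_x\rho_1\le2\delta'\E_xA(\rho_1)+4N\delta'U(x).
\end{equation}
On $\{\rho_1<T\}$, every component outside $I$ has been below $L_2$ at some moment of $[0,\rho_1]$. There $U(\xi(\rho_1))\le NH(L_2)+\sum_jH_j^+(\rho_1)$, so by~\eqref{budget}
\begin{equation}\label{round2}
\E_x\big[U(\xi(\rho_1));\,\rho_1<T\big]\le\tfrac12U(x)+N\Lambda\E_x\rho_1 .
\end{equation}
The same two estimates hold conditionally for each round which starts before $T$. Put $u_k=\E_x[U(\xi(\rho_k));\,\rho_k<T]$. Summing~\eqref{round1} and~\eqref{round2} over the first $n$ rounds yields
$$
\E_x\rho_n\le2\delta'\E_xA(T)+4N\delta'\sum_{k<n}u_k,\qquad
\sum_{k<n}u_k\le2U(x)+2N\Lambda\E_x\rho_n .
$$
As $8N^2\Lambda\delta'\le1/2$, it follows that $\E_x\rho_n\le16N\delta'(\E_xA(T)+U(x))$. Letting $n\to\infty$ proves~\eqref{step2}.

\medskip
For the rest of the proof fix $\delta\in(0,1]$ and the corresponding $L_2$ and $M$. Choose $m$ such that $U(x)\le M$ implies $x_j\le m$ for all $j\notin I$.

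Suppose first that $I$ is a kernel. By the last assertion of Lemma~\ref{Ltrap}, there is $L\ge L_2$ such that $h(x)\ge1/2$ whenever $U(x)\le M$ and $x_i\ge L$ for all $i\in I$. Then $\sigma(I,L)\le\inf\{t:U(\xi(t))\le M\}$, and~\eqref{main} follows from~\eqref{step2}.

If $I$ is not a kernel, then (S) provides a non-empty semikernel $S$ of $R(I)$. Fix $w\in S$. The two remaining steps deal with this case.

\medskip
\noindent\emph{Step 3: each return contributes to $A$.} Let $U(x)\le M$, and take $L_0$ from Lemma~\ref{Ltrap}. Consider the event that during $[0,1]$ there are no births outside $I\cup S$, there are no deaths in $S$, and the births in $S$ bring each of its components to exactly $L_0$. All attackers of $S$ lie outside $I\cup S$. So, while this scenario is followed, the forbidden transitions have bounded total rate, and the required births have rates bounded above and away from zero. These bounds do not depend on the components in $I$. The event therefore has probability at least $2p$, for some $p>0$ independent of $x$. Applying Lemma~\ref{Ltrap} at time $1$, we find that for all $s\ge1$ and $L\ge e^{2cs}$,
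\begin{equation}\label{seed}
\P_x\big(\xi_w(t)\ge e^{c(t-1)}\text{ whenever }1\le t<2s\wedge\sigma(I,L)\big)\ge p .
\end{equation}
Note that $p$ does not depend on $s$ or $L$.

Now put $\delta''=\delta p/(6+4N\Lambda)$, so that $N\Lambda\delta''\le p/4$. Choose $s\ge\max(1,M)$ so large that
$$
e^{c(s-1)}\ge L_1(\delta''),\qquad\delta''M+C_1(\delta'')\le ps/4,
$$
and then an integer $L\ge\max(L_2,e^{2cs})$. For a bounded $T\le\sigma(I,L)$ let
$$
T_1=T\wedge s,\qquad T_2=T\wedge2s\wedge\inf\{t\ge s:\xi_w(t)<L_1(\delta'')\}.
$$
If $T>2s$ and the event in~\eqref{seed} occurs, then $T_2-T_1=s$. By~\eqref{step1} on $[T_1,T_2)$ and by~\eqref{Ugrowth},
$$
s\big(p-\P_x(T\le2s)\big)\le\E_x(T_2-T_1)\le\delta''\big(\E_xA(T\wedge2s)+M+N\Lambda s\big)+C_1(\delta'').
$$
Consequently
\begin{equation}\label{step3}
ps/2\le\delta''\E_xA(T\wedge2s)+s\,\P_x(T\le2s)\qquad\text{if }U(x)\le M .
\end{equation}

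\medskip
\noindent\emph{Step 4: summation.} Let $x$ be arbitrary and let $T\le\sigma(I,L)$ be bounded. The first \emph{attempt} starts when $U(\xi(t))\le M$ for the first time, and lasts for time $2s$. Each further attempt has the same length, and starts at the first such time from the end of the previous one onwards. Let $\nu<\infty$ be the mean number of attempts which start strictly before $T$. For at most one starting time $t$ do we have $t<T\le t+2s$. Summing~\eqref{step3} over the attempts therefore gives
$$
ps\nu/2\le\delta''\E_xA(T)+s .
$$
The mean time spent in attempts before $T$ is at most $2s\nu$. To each of the remaining intervals we apply~\eqref{step2}. By~\eqref{Ugrowth}, the mean of $U$ at the end of an attempt, given the past at its start, is at most $M+2N\Lambda s$. Since $M\le s$ and $\delta\le1$, we obtain
\begin{align*}
\E_xT&\le2s\nu+\delta\big(\E_xA(T)+U(x)+\nu(M+2N\Lambda s)\big)\\
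&\le\delta\big(\E_xA(T)+U(x)\big)+(3+2N\Lambda)s\nu\\
&\le2\delta\big(\E_xA(T)+U(x)\big)+(6+4N\Lambda)s/p .
\end{align*}
This is~\eqref{main} with $2\delta$ in place of $\delta$, and the induction is complete. \qed

\subsection{Proof of Theorem~\ref{T1}(b)}

Fix an independent set $I$ such that $R(I)$ is non-empty and has no non-empty semikernel. Put $W=V\setminus I$. We take $g_{ij}(n)=n$ and
$$
\l_v=1,\quad\a_v=1/r\quad(v\in W),\qquad\qquad\l_i=2a,\quad\a_i=a\quad(i\in I),
$$
where $r$ and then $a$ will be chosen large. Let $\sigma$ be the first time at which a component in $I$ vanishes, and let $F(x)=\prod_{v\in W}(r+x_v)$.

\begin{lemma}\label{Ldrift}
There are $r\ge1$, $\beta\in(0,1)$ and $C$, independent of $a$, such that for all $x$
$$
\E_x\big[F(\xi(1))^2;\,\sigma>1\big]\le\beta^2F(x)^2+C^2,\qquad
\E_x\sup_{t\le1}F(\xi(t))^2\le3F(x)^2 .
$$
\end{lemma}

\begin{proof}
We shall choose integers $3N=\ell_1<\ell_2<\dots<\ell_{N+1}$ and put $r=\ell_{N+1}$. A birth at $v\in W$ occurs with rate $(r+\xi_v)/r$ and multiplies $F^2$ by at most $1+3/(r+\xi_v)$. Let $\Pi(t)\ge1$ be the product of the factors due to births up to time $t$. Then $\E_x\Pi(1)\le e^{3N/r}\le1+6N/r\le3$. This proves the second inequality. It also proves the first one when $\max_{v\in W}x_v<r$, if we take $C^2=3(2r)^{2N}$.

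A death at $v\in W$ multiplies $F^2$ by at most $1-1/(r+\xi_v)$. For $t<\sigma$ let $Q(t)$ be the product of the factors due to deaths up to time $t$, and let $Q(t)=0$ for $t\ge\sigma$. Put $q=1-\E_xQ(1)$. Since $\Pi Q\le\Pi-(1-Q)$,
$$
\E_x\big[F(\xi(1))^2;\,\sigma>1\big]\le(1+6N/r-q)F(x)^2 .
$$
It remains to arrange that $q\ge7N/r$ whenever $\max_{v\in W}x_v\ge r$.

For such $x$, one of the $N$ intervals $[\ell_k,\ell_{k+1})$ contains no $x_v$ with $v\in W$. Denote it by $[\ell,\ell')$, and let $J=\{v\in W:x_v\ge\ell'\}$, a non-empty set. Let $\rho$ be the first time at which $Q<1-\ell'/(4r)$. Clearly $q\ge\frac{\ell'}{4r}\P_x(\rho\le1)$.

Before $\rho$ we have $Q\ge3/4$, and the components in $I$ are positive. Moreover, the components in $J$ are at least $\ell'/2$, because a fall from $\ell'$ to $n<\ell'/2$ would give $Q\le(r+n)/(r+\ell')<1-\ell'/(4r)$. So, before $\rho$, deaths at a vertex $v\in J$ decrease $Q$ at mean rate at least
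$$
\frac{Q\,\xi_vG_v}{r+\xi_v}\ge\frac{\ell'}{4r}G_v .
$$
This gives a second lower bound on $q$. Averaging the two, we get
\begin{equation}\label{q}
q\ge\frac{\ell'}{8r}\,\E_x\Big[\ind{\rho\le1}+\int_0^{\rho\wedge1}G_v\,ds\Big]\qquad\text{for every }v\in J .
\end{equation}

If some $v\in J$ is attacked by $I\cup J$, then $G_v\ge1$ before $\rho$, and the expectation in~\eqref{q} is at least $1$. Otherwise $J$ is an independent subset of $R(I)$. It is not a semikernel of $R(I)$, so some $w\in R(I)\setminus J$ attacks a vertex $v\in J$ and is not attacked by $I\cup J$. Thus $w$ and all its attackers lie in $W\setminus J$ and start below $\ell$. Consider the event that during $[0,1]$ the attackers of $w$ have no births, and $w$ has no deaths and exactly one birth, which occurs before time $1/2$. The rates of these transitions are bounded in terms of $N$ and $\ell$, and the required birth has rate at least $1$. So the event has probability at least some $p(\ell)\in(0,1]$, depending only on $N$ and $\ell$. On this event $G_v\ge1$ throughout $[1/2,1]$.

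In both cases~\eqref{q} gives $q\ge p(\ell)\ell'/(16r)$. It suffices to choose the $\ell_k$ successively so that $p(\ell_k)\ell_{k+1}\ge112N$.
\end{proof}

Start the chain from a state with $x_v=1$ for $v\in W$ and $x_i\ge L\ge1$ for $i\in I$. The bounds in this paragraph are uniform in $a$ and in these states. Put
$$
F_n=F(\xi(n))\ind{\sigma>n},\qquad X_{n+1}=\int_n^{n+1}\ind{s<\sigma}\sum_{v\in W}\xi_v(s)\,ds .
$$
Since $\sum_{v\in W}x_v\le F(x)$, Lemma~\ref{Ldrift} shows that $F_n$ and $X_n$ are bounded in $L^2$, and that
$$
\E_x(F_{n+1}\mid\F_n)\le\beta F_n+C,\qquad\E_x(X_{n+1}\mid\F_n)\le2F_n .
$$
With $\mu=2/(1-\beta)$, the variable $X_{n+1}+\mu(F_{n+1}-F_n)$ has conditional mean at most $\mu C$. Hence
$$
X_1+\dots+X_n\le\mu F_0+\mu Cn+M_n,
$$
where $M_n$ is a martingale with $M_0=0$ and increments bounded in $L^2$. Summation by parts gives $\sup_n|M_n|/n\le2\sup_n|\sum_{k\le n}(M_k-M_{k-1})/k|$, and the right-hand side is bounded in $L^2$ by Doob's inequality. So there is a constant $C_*$ such that, with probability at least $3/4$,
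\begin{equation}\label{average}
\int_0^{t\wedge\sigma}\sum_{v\in W}\xi_v(s)\,ds\le C_*(1+t)\quad\text{for all }t\ge0 .
\end{equation}

Now take $a=C_*+1$ and $L\ge8Ne^{C_*}$. For $i\in I$ we have $a_i(n)\equiv a$ and $G_i\le\sum_{v\in W}\xi_v$. With probability at least $1/2$ both~\eqref{growth} and~\eqref{average} hold, and then $1+\xi_i(t)\ge2e^t$ for all $i\in I$ and all finite $t\le\sigma$. On this event $\sigma=\infty$ and the components in $I$ tend to infinity. By~\eqref{average} no other component does. The set $I$ contains no kernel, since $R(I)\ne\emptyset$.

Finally, every $v\in W$ has an attacker, as otherwise $\{v\}$ would be a semikernel of $R(I)$. So from any state the chain can first make all components at least $L$ by births, and then reduce those in $W$ to $1$ by deaths. The conclusion therefore holds for every initial state. \qed

\subsection{Proof of Theorem~\ref{T2}}

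In the definition of $\Gamma_j$, replace each $g_{ji}$ by a comparable non-negative non-decreasing function, and let $\g_j(t)\ge1$ be the value of the result at $\lfloor e^t\rfloor$. Put $\pi_y(t)=\prod_{j\notin K}\g_j(t)^{-y_j}$. A change of variables shows that, for every $u>0$,
\begin{equation}\label{scale}
y\in\Y_K\quad\Longleftrightarrow\quad\int_0^\infty\pi_y(ut)\,dt=\infty .
\end{equation}
Fix $0<c_-<\min_i\a_i$ and $c_+>\max_i\a_i$. On $B_K$, for all large $t$ and all $j\notin K$,
\begin{equation}\label{sandwich}
G_j(\xi(t))\ge C^{-1}\g_j(c_-t),\qquad\text{and}\qquad G_j(\xi(t))\le C\g_j(c_+t)\ \text{ if }Y(t)=y .
\end{equation}
Here and below $C$ denotes positive constants which may depend on $y$.

By a \emph{weight} we mean a bounded, non-increasing, right-continuous function $\psi:[0,\infty)\to[0,\infty)$. We use L\'evy's conditional Borel--Cantelli lemma in the following form: the sum of a weight over the jump times of a counting process is a.s.\ finite exactly when its integral against the intensity is finite. Let $f_y(z)=\prod_{j\notin K}\binom{z_j}{y_j}$, so that $f_y(z)\ge\ind{z\ge y}$.

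\begin{lemma}\label{Lweights}
For every $y\in\Z_+^{V\setminus K}$ and every weight $\psi$, almost surely on $B_K$,
\begin{align}
\int_0^\infty\psi(t)\pi_y(c_-t)\,dt<\infty&\quad\Longrightarrow\quad\int_0^\infty\psi(t)f_y(Y(t))\,dt<\infty,\label{conv}\\
\int_0^\infty\psi(t)\pi_y(c_+t)\,dt=\infty&\quad\Longrightarrow\quad\int_0^\infty\psi(t)\ind{Y(t)=y}\,dt=\infty.\label{div}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $\sum_jy_j$. For $y=0$, \eqref{conv} is trivial. On $B_K$ the difference $\int_0^t\ind{Y(s)=0}\,ds-t/2$ is bounded below. Since $\psi$ is a mixture of indicators of intervals $[0,t)$, this gives~\eqref{div} for $y=0$. Now let $y\ne0$. Sums over $j$ below are restricted to $y_j>0$.

To prove~\eqref{conv}, put $d(t)=\sum_jy_j\g_j(c_-t)$ and $\chi=\psi/d$, which is again a weight. We have $\chi(t)\pi_{y-e_j}(c_-t)\le\psi(t)\pi_y(c_-t)$. So the induction hypothesis gives $\int\chi\sum_jf_{y-e_j}(Y)\,dt<\infty$ on $B_K$. A computation with binomial coefficients shows that
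$$
\Gen f_y=\sum_j\Big[(\a_j-G_j)\,y_jf_y+\big(\l_j+\a_j(y_j-1)\big)f_{y-e_j}\Big].
$$
By~\eqref{sandwich}, and because $\g_j(t)\to\infty$, on $B_K$ we have for all large $t$
\begin{equation}\label{genf}
\Gen f_y\le-C^{-1}d(t)f_y+C\sum_jf_{y-e_j}.
\end{equation}
In particular, $\int\chi(\Gen f_y)^+dt<\infty$ on $B_K$. As $\chi$ is non-increasing and $f_y\ge0$, the process
$$
\chi(t)f_y(Y(t))+\int_0^t\chi(\Gen f_y)^-ds-\int_0^t\chi(\Gen f_y)^+ds
$$
is a local supermartingale. If we stop it when the last integral reaches a given integer, it is bounded below and hence converges. It follows that $\int\chi(\Gen f_y)^-dt<\infty$ on $B_K$ as well. Multiplying~\eqref{genf} by $\chi$ and integrating proves~\eqref{conv}.

To prove~\eqref{div}, put instead $d(t)=\sum_jy_j\g_j(c_+t)$ and $\chi=\psi/d$. Then
$$
\psi(t)\pi_y(c_+t)=\chi(t)\sum_jy_j\pi_{y-e_j}(c_+t).
$$
By the induction hypothesis there is $j$ such that $\int\chi\ind{Y=y-e_j}\,dt=\infty$ on $B_K$. Jumps from $y-e_j$ to $y$ have rate at least $\l_j$, so the sum of $\chi$ over the times of entry to $y$ is infinite. Between two entries there is an exit, and $\chi$ is non-increasing. Hence the sum of $\chi$ over the times of exit from $y$ is infinite too. By~\eqref{sandwich} the intensity of exits is eventually at most $Cd(t)\ind{Y(t)=y}$. Therefore $\int\chi\,d\,\ind{Y=y}\,dt=\infty$, which is~\eqref{div}.
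\end{proof}

Part (a) of the theorem follows from~\eqref{scale} and Lemma~\ref{Lweights} with $\psi=1$.

For part (b), note that $0\in\Y_K$, so $Y$ visits $0$ at arbitrarily large times. If $z-e_j\in\Y_K$, then $Y$ spends infinite time at $z-e_j$, and hence jumps from there to $z$ infinitely often. For any other $z$, the process enters the set $\{y:y\ge z\}$ only by a birth at some $j$ with $Y_j=z_j-1$. The intensity of such entries is at most $\Lambda\sum_{j:z_j>0}z_jf_{z-e_j}(Y)$, which is integrable by~\eqref{conv}. So there are finitely many entries. As $Y$ keeps returning to $0$, it eventually stays outside this set.

Part (c) is part (b) with $z=ke_j$, because $(k-1)e_j\in\Y_K$ if and only if $1\le k\le\kappa_j$. \qed

\subsection{Proof of Theorem~\ref{T3}}

Write $g_1=g_{12}$ and $g_2=g_{21}$. We define these functions successively on intervals $[0,n_k]$, where $1=n_0<n_1<\dots$, starting with $g_i(0)=0$ and $g_i(1)=2$.

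Suppose that $k$ is even and that both functions are defined on $[0,n_k]$. Put $d=g_2(n_k)\ge2$, and choose $n>n_k$ with $\varphi(n)\ge3d^n$. With $n_{k+1}\ge n$ to be specified, set
$$
g_2=d\ \text{ on }(n_k,n_{k+1}],\qquad g_1=g_1(n_k)\ \text{ on }(n_k,n),\qquad g_1=\varphi(n)\ \text{ on }[n,n_{k+1}].
$$
For odd $k$ do the same with the indices $1$ and $2$ exchanged. The resulting functions are non-decreasing, unbounded, and at most $\varphi$.

We now specify $n_{k+1}$, say for even $k$. Let $\eta$ be the birth-and-death chain started at $0$ with birth rate $1+m$ and death rate $dm$ at state $m$. Its stationary law is $(1-1/d)d^{-m}$, which gives mass $d^{-n}$ to $[n,\infty)$. By the ergodic theorem there is $C$ such that, with probability at least $3/4$,
\begin{equation}\label{harm}
\frac{\varphi(n)}2\int_0^t\ind{\eta(s)\ge n}\,ds\ge t-C\quad\text{for all }t\ge0 .
\end{equation}
Choose $n_{k+1}\ge\max\big(n,\,4(1+n_k)e^C\big)$.

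Start the competition process from any state with $x_1=n_k$, and let $T$ be the first time at which $\xi_1\in\{0,n_{k+1}\}$. Before $T$ we have $g_2(\xi_1)\le d$, so the chains can be coupled with $\xi_2\ge\eta$. Then $G_1=g_1(\xi_2)\ge\varphi(n)\ind{\eta\ge n}$, whatever the later steps of the construction are. For $x_1\ge1$ we have $\Gen(1+x_1)\le(1+x_1)(1-G_1/2)$. Hence
$$
\big(1+\xi_1(t\wedge T)\big)\exp\int_0^{t\wedge T}(G_1/2-1)\,ds
$$
is a positive supermartingale. If~\eqref{harm} holds and $\xi_1$ reaches $n_{k+1}$ before $0$, this supermartingale exceeds four times its initial value. So $\xi_1$ reaches $n_{k+1}$ before $0$ with probability at most $1/4+1/4=1/2$.

If $\xi_1(t)\to\infty$, then for all large even $k$ the component $\xi_1$, after its first visit to $n_k$, reaches $n_{k+1}$ before $0$. By the strong Markov property this has probability zero. The odd steps give the same conclusion for $\xi_2$. \qed

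\section{Appendix}\label{appendix}

Here we compare (S) with more familiar properties of directed graphs.

If all attacks are mutual, then each single vertex of a set is a semikernel of that set, so (S) holds. More generally, (S) holds if $D$ is \emph{kernel-perfect}, meaning that every induced subgraph has a kernel, because a kernel of a non-empty graph is a non-empty semikernel. Richardson's theorem~\cite{Richardson} states that a finite directed graph with no directed cycle of odd length has a kernel. This hypothesis passes to induced subgraphs, so all such graphs satisfy (S).

Condition (S) is strictly weaker than kernel-perfectness. A directed triangle has no non-empty semikernel, and so no kernel. Add a vertex $w$ which attacks its three vertices. In the new graph every non-empty set $R(I)$ contains $w$ and has the semikernel $\{w\}$, so (S) holds.

On the other hand, (S) is strictly stronger than the existence of a kernel, which it implies by Theorem~\ref{T1}(a). Add to the last graph a vertex $u$ and the arcs $u\to w$ and $w\to u$. Then $\{w\}$ is still a kernel, but $R(\{u\})$ is the triangle, so (S) fails.

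When (S) fails we do not classify the long term behaviour for each choice of rates. The proofs do show which graphs allow escape to infinity for all admissible rates. If $V$ has a non-empty semikernel, then by Lemma~\ref{Ltrap} with $I=\emptyset$ its components tend to infinity with positive probability. If it has none, then Lemma~\ref{Ldrift} with $I=\emptyset$ gives Lotka--Volterra rates for which $\sup_n\E_xF(\xi(n))^2<\infty$. By Fatou's lemma the total population then almost surely does not tend to infinity.

\end{document}
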